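# The cohomological equation for random Bratteli–Vershik systems by summing along towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Treviño's theorem on the cohomological equation $f=u\circ\phi-u$ for Hölder functions over typical Bratteli–Vershik systems. The solution is a limit of partial sums of $f$ along towers, and the invariant distributions are the limiting coordinates of the full sums in an Oseledets basis. No solenoid, auxiliary function space or de Rham theory is needed. The same argument lowers the loss of regularity from $2+\varepsilon$ to $1+\varepsilon$, removes a hypothesis, and gives the exact number of independent obstructions.

## 1. Introduction

### Setting

An *ordered Bratteli diagram* $x$ has finite nonempty sets $V_0,V_1,\dots$ of numbered vertices, and a finite layer of edges from $V_{n-1}$ to $V_n$ for each $n\ge1$. Every vertex has an outgoing edge. Every vertex outside $V_0$ has a nonempty, linearly ordered set of incoming edges. There are countably many possible layers, and $\sigma$ denotes the shift on sequences of layers.

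Let $A_{n,m}$ be the $V_m\times V_n$ matrix counting paths from $V_n$ to $V_m$. Vectors carry the maximum norm $|\cdot|$, and matrices the corresponding operator norm (the largest absolute row sum). Put $h_n=\|A_{0,n}\|$.

Let $X$ be the space of infinite paths $p=p_1p_2\cdots$ starting in $V_0$. The diagram is *strongly minimal* if for each $n$ some $A_{n,m}$ has all entries at least $2$. It is *properly ordered* if $X$ contains exactly one path $p^-$ made of minimal edges and exactly one path $p^+$ made of maximal edges.

In that case the *Vershik map* $\phi$ is a homeomorphism of $X$. It replaces the first non-maximal edge of a path by its successor and the preceding edges by minimal ones, and it sends $p^+$ to $p^-$. Write $\hat X$ for its mapping torus and
$$\delta u=u\circ\phi-u .$$

Throughout, $\mu$ is a $\sigma$-invariant ergodic probability measure for which almost every diagram is strongly minimal and properly ordered. As in [T2], the metric is normalized by the top Lyapunov exponent $\log\lambda$, where
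$$\lambda=\lim_{n\to\infty}h_n^{1/n}\in(1,\infty)\qquad\mu\text{-a.e.}$$
This is the constant $\lambda_\mu$ in the metric and estimates of [T2]. Its existence is part of the standing assumptions there, and we make no further integrability assumption.

Set $\operatorname{dist}(p,q)=\lambda^{-n}$ when the longest common prefix of $p$ and $q$ has $n$ edges. For $\alpha>0$, let $H_\alpha$ be the space of real functions with
$$\|f\|_\alpha=\|f\|_\infty+\sup_{p\ne q}\frac{|f(p)-f(q)|}{\operatorname{dist}(p,q)^\alpha}<\infty .$$
Every $H_\alpha$ contains the space $L$ of locally constant functions.

### The known result

**Theorem T** (Treviño [T2, Theorem 1.1]). *Assume also that $|V_n|$ grows subexponentially almost surely. There is $d\in\mathbb N$ such that the following holds for almost every $x$. We have $d=\dim\check H^1(\hat X;\mathbb R)$. For every $\alpha>2$ there are $\phi$-invariant distributions $\mathcal D_1,\dots,\mathcal D_d\in H_\alpha'$ which all vanish on $f\in H_\alpha$ if and only if, for every small $\varepsilon>0$, there is $u\in H_{\alpha-2-\varepsilon}$ with*
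$$f=\delta u,\qquad \|u\|_{\alpha-2-\varepsilon}\le K(\alpha,\mu,x,\varepsilon)\,\|f\|_\alpha .$$

The only proof I know of is the original one. It realizes $\hat X$ as an inverse limit of graphs, compares the two metrics, and builds two scales of function spaces from martingale differences. It then computes leafwise cohomology using de Rham regularization and a theorem of Sadun, and transfers the result to $X$ with bump functions.

Treviño had earlier treated primitive substitutions in the same way [T1, Theorem 1.3]. In [T1, Remark 1.2] he asked whether the loss of $2$ is optimal, and asked for a proof avoiding the solenoid.

### The result of this paper

**Theorem 1.** *There are $d\ge1$ and real numbers $\theta_1\ge\dots\ge\theta_d$, depending only on $\mu$, such that for almost every $x$ there are linear functionals $D_1,\dots,D_d$ with the following properties.*

**(a)** *If $\alpha>0$ and $\theta_i>1-\alpha$, then $D_i$ is defined and bounded on $H_\alpha$, and $D_i(f\circ\phi)=D_i(f)$ for all $f\in H_\alpha$.*

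**(b)** *The map $(D_1,\dots,D_d)$ induces an isomorphism $L/\delta L\to\mathbb R^d$, and $d=\dim\check H^1(\hat X;\mathbb R)$.*

**(c)** *Let $0<\beta\le\alpha-1$ and $f\in H_\alpha$. The equation $f=\delta u$ has a solution in $H_{\beta-\varepsilon}$ for every small $\varepsilon>0$ if and only if*
$$D_i(f)=0\quad\text{for all $i$ with }\theta_i>-\beta .$$
*In that case a single solution $u$ satisfies $\|u\|_{\beta-\varepsilon}\le K(\alpha,\beta,\mu,x,\varepsilon)\|f\|_\alpha$ for all $\varepsilon\in(0,\beta)$.*

**Theorem T is the case $\beta=\alpha-2$.** Take $\mathcal D_i=D_i$ if $\theta_i>2-\alpha$, and $\mathcal D_i=0$ otherwise. For $\alpha>2-\theta_d$ these are $d$ linearly independent distributions.

For smaller $\alpha$ the zero entries lose nothing. Any list satisfying Theorem T has the same common kernel as ours, and hence the same span. Linear independence is not part of the statement of Theorem T, and Example 1 shows that it cannot be added.

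The main contribution is the direct proof in §§2–4. It also gives three improvements:

- Taking $\beta=\alpha-1$ covers every $\alpha>1$, with loss $1+\varepsilon$. The number $1$ cannot be lowered (Example 2).
- No hypothesis on $|V_n|$ is used.
- The number of independent obstructions in (c) is exactly $\#\{i:\theta_i>-\beta\}$.

The proof uses no result of [T1] or [T2]. Its outside inputs are Birkhoff's theorem, the ergodicity of first-return maps, the cohomology exact sequence of a pair, and the classical multiplicative ergodic theorem in the following form ([O]; see [A, §§3.3–3.4]).

**Oseledets' theorem.** *Let $T$ be an ergodic probability-preserving map, $E$ a real normed space of dimension $d$, and $M$ a measurable $GL(E)$-valued function with $\log^+\|M^{\pm1}\|$ integrable. Put $G_j(y)=M(T^{j-1}y)\cdots M(y)$. There are real constants $\chi_1\ge\dots\ge\chi_d$ such that, for almost every $y$, some basis $e_1,\dots,e_d$ of $E$ satisfies*
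$$\tfrac1j\log|G_j(y)e_i|\to\chi_i,\qquad \tfrac1j\log|\det G_j(y)|\to\chi_1+\dots+\chi_d .$$

**Credit.** The strategy of controlling sums over towers up to a finite-dimensional correction is due to Marmi, Moussa and Yoccoz for interval exchanges [MMY, MY], following Forni's work on translation flows [F]. Extracting invariant functionals from approximate orbits of the renormalization cocycle also appears in Bufetov [B], and Zubov [Z] studies the cohomological equation for suspension flows in that framework. Inducing on a positive block is standard (see, for example, [BS]), as is describing $L/\delta L$ by towers [HPS]. The relevance of Oseledets' theorem was anticipated in [T1, Remark 1.2].

## 2. Summing along towers

Let $n\ge1$. The *tower* over $v\in V_n$ is the set of paths from $V_0$ to $v$, ordered by the last edge at which they differ. Its elements are called *floors*. The tallest tower of level $n$ has $h_n$ floors.

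Let $X_n^-\subset X$ be the set of paths that begin with a bottom floor of level $n$, that is, with $n$ minimal edges. If $p$ begins with a top floor, then $\phi p\in X_n^-$. Otherwise $\phi$ moves $p_1\cdots p_n$ up one floor and leaves the later edges unchanged.

Let $L_n$ be the space of functions of the first $n$ edges, so that $L=\bigcup L_n$. For $g\in L_n$ define:

- $S_ng\in\mathbb R^{V_n}$, whose entry at $v$ is the sum of $g$ over the tower over $v$;
- $P_ng\in L_n$, whose value on a floor is the sum of $g$ over the floors strictly below it.

Both $|S_ng|$ and $\|P_ng\|_\infty$ are at most $h_n\|g\|_\infty$.

**Lemma 2.** *For $g\in L_n$ and $m>n$,*
$$S_mg=A_{n,m}S_ng,\tag{1}$$
$$\|P_mg-P_ng\|_\infty\le\|A_{n,m}\|\,|S_ng|,\tag{2}$$
$$\|g-\delta P_ng\|_\infty\le|S_ng|.\tag{3}$$

*Proof.* The tower over $w\in V_m$ is a stack of towers of level $n$, containing $A_{n,m}(w,v)$ copies of the tower over $v$. This gives (1). On any floor, $P_mg-P_ng$ is the sum of $g$ over the complete copies below that floor. This gives (2).

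Off the top floors we have $\delta P_ng=g$. On the top floor over $v$ we have $(P_ng)\circ\phi=0$, so $g-\delta P_ng=g+P_ng=S_ng(v)$. This gives (3). ∎

So $P_ng$ almost solves the equation when $S_ng$ is small. Next we choose levels at which the matrices in (1) are easy to analyse.

## 3. A recurring block

A *block* is a nonempty finite sequence of consecutive layers, and its *rank* is the rank of its path-counting matrix. Call a block $W$ *charged* if the set $[W]$ of diagrams beginning with $W$ has positive measure. There are countably many blocks and $\mu$ is invariant, so almost every diagram contains only charged blocks.

Let $d\ge1$ be **the least rank of a charged block**.

Choose a strongly minimal, properly ordered diagram that contains only charged blocks and begins with a block of rank $d$. Let $W$ consist of its first $\ell$ layers, and let $Q$ be the matrix of $W$. For large $\ell$:

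- **(W1)** $Q$ has rank $d$, and all its entries are at least $1$.
- **(W2)** All paths of minimal edges that cross $W$ start at the same vertex.

Indeed, extending a block cannot raise its rank, and strong minimality gives positivity. For (W2), the compact sets $X_\ell^-$ decrease to $\{p^-\}$, so eventually all their paths start where $p^-$ does. Fix such an $\ell$ and put $E=\operatorname{Im}Q$, a space of dimension $d$.

Now let $x$ be $\mu$-typical. Let $n_0<n_1<\cdots$ be the positive times $n$ with $\sigma^nx\in[W]$. These occurrences of $W$ may overlap. Put
$$m_j=n_j+\ell,\qquad M_j=A_{m_j,m_{j+1}},\qquad \rho=\lambda^{1/\mu[W]} .$$
Birkhoff's theorem gives $n_j/j\to1/\mu[W]$. Hence
$$\lambda^{n_j},\quad\lambda^{m_j},\quad h_{m_j}\quad\text{are all of the form }\rho^{\,j+o(j)}.\tag{4}$$

We write $a_j\preceq b_j$ if for every $\eta>0$ there is $C$ with $a_j\le C\rho^{\eta j}b_j$ for all $j\ge0$. Constants may depend on $\mu$, $x$, $\eta$ and the Hölder exponents, but never on the function being estimated.

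**Lemma 3.** *There are constants $\theta_1\ge\dots\ge\theta_d$ such that, for almost every $x$, there are bases $(e_{i,j})_{i=1}^d$ of $E$, for $j\ge0$, with $e_{i,j+1}=M_je_{i,j}$ and*
$$\|M_j\|\preceq1,\qquad |e_{i,j}|\preceq\rho^{\theta_ij},\qquad\|e^*_{i,j}\|\preceq\rho^{-\theta_ij}.\tag{5}$$
*Here $(e^*_{i,j})_{i=1}^d$ is the dual basis.*

*Proof.* The first-return map $T$ of $\sigma$ to $[W]$ is ergodic for the normalized restriction of $\mu$. We have $M_j=M(T^jy)$, where $y=\sigma^{n_0}x$ and $M$ is a fixed measurable function. A property of almost every $y\in[W]$ holds at $\sigma^{n_0}x$ for almost every $x$, because $\sigma$ preserves $\mu$. We check the hypotheses of Oseledets' theorem for $M|_E$.

*Invertibility.* We have
$$M_jQ=A_{n_j,m_{j+1}}=QA_{n_j,n_{j+1}},$$
and this matrix has rank at least $d$. Hence $M_jE=E$. The same identity shows that $M_j$ maps the lattice generated by the columns of $Q$ into itself. So $\det(M_j|_E)$ is a nonzero integer, and Cramer's rule gives $\|(M_j|_E)^{-1}\|\le C\|M_j\|^{d-1}$, with $C$ depending only on $E$.

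*Integrability.* By (W1), every tower of level $m_j$ has at least $h_{n_j}\ge h_{m_j}/\|Q\|$ floors. Therefore
$$\|M_j\|\le\|Q\|\,h_{m_{j+1}}/h_{m_j}.$$
By telescoping and (4), the Birkhoff averages of the nonnegative function $\log\|M\|$ are bounded almost surely. So $\log\|M\|$ is integrable, and consequently $\log\|M_j\|=o(j)$.

Apply Oseledets' theorem, and set $e_{i,j}=G_j(y)e_i$ and $\theta_i=\chi_i/\log\rho$. The first two bounds in (5) follow. For the third, Cramer's rule gives
$$\|e^*_{i,j}\|\le C\,\frac{\prod_{k\ne i}|e_{k,j}|}{|\det G_j(y)|}=\rho^{-\theta_ij+o(j)} .\qquad∎$$

## 4. Proof of Theorem 1

Fix a typical $x$, satisfying (4) and Lemma 3. For each vertex $v$, fix an infinite path $t_v$ starting at $v$.

Given any $f:X\to\mathbb R$, define $f_j\in L_{n_j}$ by
$$f_j(p)=f(p_1\cdots p_{n_j}t_v),$$
where $v$ is the endpoint of $p_{n_j}$. By (1), its vector of tower sums
$$s_j(f)=S_{m_j}f_j=Q\,S_{n_j}f_j$$
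lies in $E$. Define
$$c_{i,j}(f)=e^*_{i,j}\big(s_j(f)\big),\qquad D_i(f)=\lim_{j\to\infty}c_{i,j}(f),$$
the latter whenever the limit exists. These quantities are linear in $f$.

### Step 1. The functionals are bounded

Let $\|f\|_\alpha\le1$. Both $\|f-f_j\|_\infty$ and $\|f_{j+1}-f_j\|_\infty$ are at most $\lambda^{-\alpha n_j}$. By (4),
$$h_{m_{j+1}}\|f_{j+1}-f_j\|_\infty\preceq\rho^{(1-\alpha)j}.\tag{6}$$
By (1),
$$s_{j+1}-M_js_j=S_{m_{j+1}}(f_{j+1}-f_j).$$
Apply $e^*_{i,j+1}$, and use $e^*_{i,j+1}M_j=e^*_{i,j}$ on $E$. With (5) and (6) this gives
$$|c_{i,j+1}-c_{i,j}|\preceq\rho^{(1-\alpha-\theta_i)j}.\tag{7}$$
Also $|c_{i,0}|\le C$. If $\theta_i>1-\alpha$, the increments are summable, uniformly in $f$. So $D_i$ is defined and bounded on $H_\alpha$.

### Step 2. They vanish on coboundaries

We claim that
$$u\in H_\gamma\ \text{ and }\ \theta_i>-\gamma\quad\Longrightarrow\quad D_i(\delta u)=0.\tag{8}$$

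Let $v\in V_{n_j}$, let $h$ be the height of its tower, and let $p$ be the bottom floor of that tower followed by $t_v$. The tower sum telescopes:
$$S_{n_j}(\delta u)_j(v)=\sum_{k=0}^{h-1}\delta u(\phi^kp)=u(\phi^hp)-u(p).$$
Both $p$ and $\phi^hp$ lie in $X^-_{n_j}$.

Let $j\ge\ell$. Since $n_{j-\ell}+\ell\le n_j$, every path in $X^-_{n_j}$ uses only minimal edges to cross the copy of $W$ starting at level $n_{j-\ell}$. By (W2), all these paths pass through the same vertex of that level. The minimal path to that vertex is unique, so
$$\operatorname{diam}X^-_{n_j}\le\lambda^{-n_{j-\ell}}.\tag{9}$$
Thus $|s_j(\delta u)|\le\|Q\|\,\lambda^{-\gamma n_{j-\ell}}\|u\|_\gamma$. By (4) and (5),
$$|c_{i,j}(\delta u)|\le\rho^{-(\gamma+\theta_i)j+o(j)}\|u\|_\gamma\to0,$$
which proves (8).

Taking $u=f$ and $\gamma=\alpha$ shows that $D_i(f\circ\phi)$ exists and equals $D_i(f)$ under the hypotheses of (a). This completes **(a)**. Taking $\gamma=\beta-\varepsilon$ with $\varepsilon$ small proves **necessity in (c)**.

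### Step 3. Solving the equation

Let $0<\beta\le\alpha-1$ and $\|f\|_\alpha\le1$. Suppose that $D_i(f)=0$ whenever $\theta_i>-\beta$. By (7),
$$|c_{i,j+1}-c_{i,j}|\preceq\rho^{-(\beta+\theta_i)j}.$$
If $\beta+\theta_i>0$, then $c_{i,j}\to0$, and we sum these increments from $j$ to $\infty$. If $\beta+\theta_i\le0$, we sum them from $0$ to $j-1$. In both cases $|c_{i,j}|\preceq\rho^{-(\beta+\theta_i)j}$. Since $s_j=\sum_ic_{i,j}e_{i,j}$, (5) gives
$$|s_j|\preceq\rho^{-\beta j}.\tag{10}$$

Put $u_j=P_{m_j}f_j\in L_{m_j}$. Then
$$u_{j+1}-u_j=P_{m_{j+1}}(f_{j+1}-f_j)+(P_{m_{j+1}}-P_{m_j})f_j .$$
By (2), (5), (6) and (10),
$$\|u_{j+1}-u_j\|_\infty\le h_{m_{j+1}}\|f_{j+1}-f_j\|_\infty+\|M_j\|\,|s_j|\preceq\rho^{-\beta j}.$$
Since $\|u_0\|_\infty\le h_{m_0}$, the $u_j$ converge uniformly to a function $u$ with
$$\|u\|_\infty\le C,\qquad\|u-u_j\|_\infty\preceq\rho^{-\beta j}.$$
By (3), $\|f_j-\delta u_j\|_\infty\le|s_j|\to0$. Hence $f=\delta u$.

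It remains to estimate the Hölder norm. Let $0<\varepsilon<\beta$, and suppose the longest common prefix of $p$ and $q$ has length $n$. If $m_j\le n<m_{j+1}$, then $u_j(p)=u_j(q)$, so
$$\frac{|u(p)-u(q)|}{\operatorname{dist}(p,q)^{\beta-\varepsilon}}\le2\,\|u-u_j\|_\infty\,\lambda^{(\beta-\varepsilon)m_{j+1}}\preceq\rho^{-\varepsilon j}.$$
This is bounded independently of $j$. If $n<m_0$, the quotient is at most $2\lambda^{\beta m_0}\|u\|_\infty$. Thus $\|u\|_{\beta-\varepsilon}\le K$, and **(c)** follows by homogeneity.

### Step 4. The dimension

If $g\in L_{n_k}$, then $g_j=g$ for all $j\ge k$. By (1), $c_{i,j}(g)$ is constant for $j\ge k$. So $D=(D_1,\dots,D_d)$ is defined on $L$, and $D(g)$ is the coordinate vector of $S_{m_j}g$ in the basis $(e_{i,j})_i$ for every $j\ge k$.

The map $D:L\to\mathbb R^d$ is onto, because $g\mapsto QS_{n_0}g$ maps $L_{n_0}$ onto $E$. If $D(g)=0$, then $S_{m_j}g=0$ for large $j$, and (3) gives $g\in\delta L$. Conversely, $D$ vanishes on $\delta L$ by (8), since $L\subset H_\gamma$ for every $\gamma$. Therefore $L/\delta L\cong\mathbb R^d$.

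Finally, $X$ is compact and totally disconnected, so $\check H^0(X;\mathbb R)=L$ and $\check H^1(X;\mathbb R)=0$. Since $\hat X\setminus X=X\times(0,1)$, the exact sequence of the pair $(\hat X,X)$ gives the usual mapping-torus sequence
$$L\xrightarrow{\ \delta\ }L\longrightarrow\check H^1(\hat X;\mathbb R)\longrightarrow0 .$$
This proves **(b)**, and completes the proofs of Theorem 1 and Theorem T. ∎

## 5. Complements

Nothing in this section is needed for the proof.

**The space containing $f\circ\phi$.** We did not assume that composition with $\phi$ preserves $H_\alpha$. If $p$ and $q$ share their first $n_j$ edges, then $\phi p$ and $\phi q$ either do so too or both lie in $X^-_{n_j}$. By (4) and (9), $f\in H_\alpha$ implies $f\circ\phi\in H_{\alpha'}$ for all $0<\alpha'<\alpha$. For $\alpha'$ close to $\alpha$, the functional $D_i$ in (a) is still bounded on $H_{\alpha'}$. So both sides of the invariance identity are values of one continuous functional.

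**Example 1 (the $d$ distributions cannot always be independent).** Let $\mu$ be the point mass at the following stationary diagram with vertices $a,b$. The edges into $a$ have sources $a,a,b$, in this order, and the edges into $b$ have sources $a,b$.

All minimal edges start at $a$ and all maximal edges start at $b$, so the order is proper. The matrix of a layer is
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},$$
with eigenvalues $\lambda=(3+\sqrt5)/2$ and $\lambda^{-1}$. The entries of $A^2$ are at least $2$, so all hypotheses of Theorem T hold.

We may take $W$ to be one layer. Then $d=2$, $\rho=\lambda$ and $(\theta_1,\theta_2)=(1,-1)$. For $2<\alpha\le3$, Theorem 1(c) shows that the functions solvable in the sense of Theorem T form the hyperplane $\ker D_1$. Any two distributions with this common kernel are linearly dependent.

The missing obstruction can be seen directly. Take $w\ne0$ with $Aw=\lambda^{-1}w$, and let $f(p)$ be the entry of $w$ at the starting vertex of $p$. Then $S_nf=\lambda^{-n}w\neq0$ for all $n$, so $f$ has a nonzero class in $L/\delta L$. Yet by (2) and (3), $P_nf$ converges to some $u\in H_1$ with $f=\delta u$.

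The proof in [T2] takes the $\mathcal D_i$ to be all $d$ coordinates on $\check H^1$. This example shows that for small $\alpha$ some of them must be discarded. It is a Hölder version of the fact that contracted classes are asymptotically negligible [CS, Theorem 3.1].

**Example 2 (a loss of $1$ is necessary).** Take one vertex at each level and two edges in each layer. Then $X=\mathbb Z_2$, $\phi(p)=p+1$ and $\lambda=2$. For $\alpha>1$ put
$$u(p)=\sum_{k\ge1}2^{-(\alpha-1)k}\cos(2\pi p/2^k),$$
reading $p$ modulo $2^k$ in the $k$-th term. The $k$-th term of $\delta u$ lies in $L_k$ and is bounded by $2\pi\,2^{-\alpha k}$. Hence $\delta u\in H_\alpha$.

On the other hand, $\operatorname{dist}(0,2^n)=2^{-n}$. All terms of $u(0)-u(2^n)$ are nonnegative, and the term $k=n+1$ gives
$$u(0)-u(2^n)\ge2\cdot2^{-(\alpha-1)(n+1)}.$$
So $u\notin H_\gamma$ for any $\gamma>\alpha-1$. By minimality, every other continuous solution differs from $u$ by a constant.

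## References

[A] L. Arnold, *Random Dynamical Systems*, Springer, 1998.

[B] A. I. Bufetov, Limit theorems for translation flows, *Ann. of Math.* 179 (2014), 431–499.

[BS] A. I. Bufetov and B. Solomyak, Hölder regularity for the spectrum of translation flows, *J. Éc. polytech. Math.* 8 (2021), 279–310.

[CS] A. Clark and L. Sadun, When shape matters: deformations of tiling spaces, *Ergodic Theory Dynam. Systems* 26 (2006), 69–86.

[F] G. Forni, Solutions of the cohomological equation for area-preserving flows on compact surfaces of higher genus, *Ann. of Math.* 146 (1997), 295–344.

[HPS] R. H. Herman, I. F. Putnam and C. F. Skau, Ordered Bratteli diagrams, dimension groups and topological dynamics, *Internat. J. Math.* 3 (1992), 827–864.

[MMY] S. Marmi, P. Moussa and J.-C. Yoccoz, The cohomological equation for Roth-type interval exchange maps, *J. Amer. Math. Soc.* 18 (2005), 823–872.

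[MY] S. Marmi and J.-C. Yoccoz, Hölder regularity of the solutions of the cohomological equation for Roth type interval exchange maps, *Comm. Math. Phys.* 344 (2016), 117–139.

[O] V. I. Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, *Trudy Moskov. Mat. Obšč.* 19 (1968), 179–210.

[T1] R. Treviño, On transversal Hölder regularity for flat Wieler solenoids, arXiv:2305.03021.

[T2] R. Treviño, The cohomological equation and cyclic cocycles for renormalizable minimal Cantor systems, arXiv:2410.08124.

[Z] D. Zubov, Cohomological equations for suspension flows over Vershik automorphisms, arXiv:1503.03425.
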